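\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\def\re{\mathrm{Re\,}}
\def\im{\mathrm{Im\,}}
\def\tr{\mathrm{tr\,}}
\def\hG{\hat G}
\def\M{\mathcal M}
\def\U{\mathcal U}
\begin{document}
\title[Painlev\'e V tau function]{Connection constants of the generic
Painlev\'e V tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
For generic monodromy data we determine the constants that relate the behaviour
of the Painlev\'e V tau function at $t=0$ to its behaviour as $t\to i\infty$ and
as $t\to+\infty$. They are explicit products of Barnes $G$-functions, with no
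undetermined factor. This solves the connection problem that is the subject of
Conjecture D of Lisovyy, Nagoya and Roussillon. The proof integrates along the
monodromy manifold, starting from elementary solutions on its degenerate strata.
The nonlinear Stokes relation carries the result to every ray
$\arg t\in\frac{\pi}2\mathbb Z$.
\end{abstract}
\allowdisplaybreaks

\section{Introduction}\label{sc1}
A tau function is defined up to a constant factor. Once this factor is fixed at
one singular point, it is determined at the others, and the connection problem
asks for its value there. For generic solutions the problem has been solved for
Painlev\'e III$(D_8)$ by Its and Prokhorov \cite{IP1}, for Painlev\'e VI by Its,
Lisovyy and Prokhorov \cite{ILP}, for Painlev\'e I by Lisovyy and Roussillon
\cite{LR}, and for Painlev\'e II in \cite{ILP,ILTZ}. For Painlev\'e V the
asymptotics of the solutions are known in terms of monodromy data
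\cite{J,AK1,AK2,S1}. The constants, however, have been established for special
families only, such as those attached to the sine kernel \cite{BW,K,E} and to
merging Fisher--Hartwig singularities \cite{CK}. Lisovyy, Nagoya and Roussillon
\cite[Conjecture D]{LNR} conjectured expressions in the generic case. The
summary in \cite[Section 6]{ILTZ}, from October 2026, still records them as
conjectural.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Consider the system
\begin{equation}\label{1.1}
\frac{\partial\Phi}{\partial z}=\Bigl(\frac t2\sigma_3+\frac{A_0}z
+\frac{A_1}{z-1}\Bigr)\Phi,
\end{equation}
in which $A_j$ has the eigenvalues $\pm\theta_j$ and $(A_0+A_1)_{11}=\theta_*$.
Its isomonodromy equations
\begin{equation}\label{1.2}
\partial_tA_0=[U,A_0],\quad \partial_tA_1=[U+\tfrac12\sigma_3,A_1],\qquad
U=t^{-1}(A_0+A_1-\theta_*\sigma_3),
\end{equation}
reduce to Painlev\'e V \cite{JM}. We define the tau function by
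\begin{equation}\label{1.3}
\partial_t\ln\tau=H:=(A_1)_{11}+t^{-1}\tr A_0A_1 .
\end{equation}
The function $h=tH$ then satisfies the sigma form of Painlev\'e V,
\[
(th'')^2=\bigl(h-th'+2h'(h'-\theta_*)\bigr)^2
-4(h'^2-\theta_1^2)\bigl((h'-\theta_*)^2-\theta_0^2\bigr).
\]

In this paper we solve the connection problem for $\tau$. Our setting resembles that
of Shimomura \cite{S2}, whose Stokes operator we use in Corollary \ref{cor2.4}.
In \cite{S2} the asymptotic families are treated as pieces
of a single monodromy manifold, truncated solutions occupy the strata missed by
the generic ones, and rotation of $t$ becomes a transformation of the monodromy
data. We show that the differential of $\ln\tau$ along this manifold, less an
explicit term, has a limit at each of $0$, $i\infty$ and $+\infty$, and that the
convergence remains uniform across degenerate strata. Two such strata,
$\mathcal R_5$ and $\mathcal R_2^{01}$ in the notation of \cite{S2}, contain
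elementary solutions. Integration from these solutions gives both the
asymptotics of $\tau$ and its constant factor.

The differential in question is the form of \cite{ILP}, which builds on
Bertola's work \cite{B}; see also \cite{IP2}. Fixing a constant of integration
at a special solution is likewise a device of \cite{ILP,IP1,LR}. The local
models are the usual ones: hypergeometric and Whittaker functions \cite{J,S1},
parabolic cylinder functions \cite{DZ,FIKN}, and Bessel functions \cite{KMVV}.

Section \ref{sc2} states the results. Section \ref{sc3} introduces the
differential form and gives a gluing formula for it, which removes the need for
higher order asymptotics. Section \ref{sc4} computes the three limits, and
Section \ref{sc5} integrates them. We treat leading terms only. The full
expansions in irregular conformal blocks \cite{LNR,NN} are neither used nor
proved here.

\section{Settings and Results}\label{sc2}
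\subsection{Monodromy data}\label{ssc2.1}
For $2\theta_j\notin\mathbb Z$ and $B_j\in SL_2(\mathbb C)$ $(j=0,1)$ put
\[
M^j=(m^j_{kl})=B_je^{2\pi i\theta_j\sigma_3}B_j^{-1},\qquad M=M^1M^0 .
\]
Let $\M$ be the eight-dimensional complex manifold of all
$m=(\theta_0,\theta_1,\theta_*,B_0,B_1)$ with $M_{11}=e^{2\pi i\theta_*}$. This
is the monodromy manifold of \cite{S2}, except that the parameters vary and
eigenvectors are chosen. The parameters $(\theta_0,\theta_1,\theta_\infty)$ of
that paper are our $(2\theta_0,2\theta_1,-2\theta_*)$. There is a unique
factorisation
\[
M=S_-e^{2\pi i\theta_*\sigma_3}S_+
\]
with $S_-$ lower and $S_+$ upper unipotent.

Let $t$ lie on the universal covering of $\mathbb C\setminus\{0\}$. The
\emph{inverse problem} asks for an $SL_2$-valued holomorphic function $\Phi$ on
$\im z>0$ that continues along every path in $\mathbb C\setminus\{0,1\}$ and has
the following properties. On $\im z>0$ we take $\arg z,\arg(z-1)\in(0,\pi)$.
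\begin{itemize}
\item[(i)] Near $z=j$ we have $\Phi=\Phi_j(z)(z-j)^{\theta_j\sigma_3}B_j^{-1}$
with $\Phi_j$ holomorphic.
\item[(ii)] As $z\to\infty$, the expansion
$(I+\Phi_\infty z^{-1}+O(z^{-2}))z^{\theta_*\sigma_3}e^{tz\sigma_3/2}$ holds for
$\Phi$ in $0\le\arg tz\le\pi$, and for $\Phi S_-$ in $-\pi\le\arg tz\le0$.
\end{itemize}
We use these standard facts \cite{JM,Mi,P,FIKN}. The solution is unique. It
exists on an open set of pairs $(t,m)$ and is holomorphic there. It satisfies
\eqref{1.1} and $\partial_t\Phi=(\frac12z\sigma_3+U)\Phi$, and every solution of
\eqref{1.2} with $2\theta_j\notin\mathbb Z$ arises in this way. If, for a given
$m$, it exists for one $t$, then it exists outside a discrete set of $t$, and
$\tau$ is holomorphic on the universal covering.

The function $H$ is unchanged by the \emph{gauge transformations}
$B_j\mapsto c^{\sigma_3}B_jc_j^{\sigma_3}$, where $c,c_0,c_1\neq0$.

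Define $\sigma,\nu,\omega$ and $a_0,a_1$ by
\begin{equation}\label{2.1}
\begin{gathered}
\tr M=2\cos2\pi\sigma,\qquad m^1_{11}=e^{2\pi ia_1},\qquad
a_1=\tfrac12\theta_*+\nu,\qquad a_0=\tfrac12\theta_*-\nu,\\
e^{2\pi i\omega}=e^{-2\pi i\theta_*}m^0_{21}m^1_{12}
=1-e^{-2\pi i\theta_*}m^0_{11}m^1_{11}.
\end{gathered}
\end{equation}
Let $\U_0,\U_i,\U_+$ be the dense open subsets of $\M$ on which these numbers
can be chosen as follows:
\begin{itemize}
\item[$\U_0$:] $|\re\sigma|<\frac12$, $\sigma\ne0$, and none of
$\theta_*\pm\sigma$, $\theta_0\pm\theta_1\pm\sigma$ is a non-zero integer;
\item[$\U_i$:] $|\re\nu|<\frac12$, and none of $a_0\pm\theta_0$,
$a_1\pm\theta_1$ is a non-zero integer;
\item[$\U_+$:] $|\re\omega|<\frac12$.
\end{itemize}
We always make these choices. On $\U_0$ we normalise $\tau=\tau(t,m)$ by Jimbo's
asymptotic formula (\cite{J}, see also Proposition \ref{prop4.1})
\begin{equation}\label{2.2}
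\tau(t,m)=t^{\sigma^2-\theta_0^2-\theta_1^2}(1+o(1)),\qquad t\to0 .
\end{equation}

\subsection{Connection constants}\label{ssc2.2}
Let $G$ be the Barnes function and $\hG(x)=G(1+x)/G(1-x)$. A factor $G$ or $\hG$
containing $\pm$ denotes the product over all choices of its signs. Thus
$G(1+\theta_0\pm\theta_1\pm\sigma)$ has four factors. Put
\begin{gather}\label{2.3}
e^{2\pi i\lambda}=\frac{e^{2\pi i(\theta_0+\theta_*)}-m^1_{11}}
{m^0_{11}-e^{-2\pi i\theta_0}},\\ \notag
\Lambda=\frac{\hG(\lambda\pm\sigma)}
{\hG(\lambda-\theta_0\pm\theta_1)\,\hG(\lambda-\theta_*)}\cdot
\frac{G(1\pm2\sigma)}{G(1+\theta_*\pm\sigma)\,G(1+\theta_0\pm\theta_1\pm\sigma)}.
\end{gather}
The constants below do not depend on the choice of $\lambda$ modulo $\mathbb Z$.
Where an expression is indeterminate it is understood by continuity.

\begin{thm}\label{thm2.1}
There is a holomorphic function $\Upsilon_i$ without zeros on $\U_0\cap\U_i$ such
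that, locally uniformly in $m$,
\[
\tau(t,m)=\Upsilon_i\,t^{\theta_*^2/2-2\nu^2}e^{(\theta_*/2+\nu)t}(1+o(1))
\]
as $t\to\infty$ with $\arg t=\pi/2$. It is given by
\begin{equation}\label{2.4}
\Upsilon_i=e^{\pi i(\theta_0+a_0)(\lambda-\theta_0-a_1)}\,
\hG(\lambda-\theta_0-a_1)\,G(1+a_1\pm\theta_1)\,G(1+\theta_0\pm a_0)\,\Lambda .
\end{equation}
\end{thm}

\begin{thm}\label{thm2.2}
There is a holomorphic function $\Upsilon_+$ without zeros on $\U_0\cap\U_+$ such
that, locally uniformly in $m$,
\[
\tau(t,m)=\Upsilon_+\,t^{\theta_0^2+\theta_1^2+\theta_*^2-\omega^2/2-1/4}\,
e^{t^2/32+(\theta_*+i\omega)t/2}(1+o(1))
\]
as $t\to+\infty$. On the dense subset $\U_0\cap\U_i\cap\U_+$ it is given by
\begin{equation}\label{2.5}
\frac{\Upsilon_+}{\Upsilon_i}=
\frac{G(\frac12)^2\,(2\pi)^{2\nu+(\omega+1)/2}\,
e^{\pi i(\omega^2/4-2\nu\omega-1/24)}\,G(1-\omega)}
{2^{\omega^2/2+4\theta_0^2+4\theta_1^2+2\theta_*^2}\,
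G(1+a_1\pm\theta_1)\,G(1-a_0\pm\theta_0)} .
\end{equation}
\end{thm}

For the truncated solutions with $m^1_{11}=0$ we have $\omega=0$, while $\nu$ is
undefined. The constant then takes the following form.

\begin{cor}\label{cor2.3}
If $m\in\U_0$ and $m^1_{11}=0$, then
\[
\Upsilon_+=G(\tfrac12)^2(2\pi)^{\lambda+1/2}\,
2^{-4\theta_0^2-4\theta_1^2-2\theta_*^2}\,
e^{\pi i/8-\pi i(2\theta_0+\theta_*-\lambda)^2/2}\,\Lambda .
\]
\end{cor}

\begin{rem}
The constants of \cite{LNR} are ratios of normalising factors of Fourier series.
Those factors differ from the leading coefficients used here by explicit
products of Barnes functions and elementary factors. Our formulas are derived
independently, in the conventions above, and we do not make a term by term
comparison with the expressions printed there.
\end{rem}

\subsection{Nonlinear Stokes relation}\label{ssc2.3}
In our setting the Stokes operator of \cite[Subsection 2.5]{S2} is the bijection
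\[
\mathfrak s:\M\to\M,\qquad \mathfrak s(m)=
(\theta_0,\theta_1,-\theta_*,\,i\sigma_1S_+B_0,\,i\sigma_1S_+B_1).
\]
It preserves $\sigma$ and $\U_0$.

\begin{cor}\label{cor2.4}
For $m\in\U_0$ and $k\in\mathbb Z$,
\[
\tau(e^{\pi ik}t,m)=e^{\pi ik(\sigma^2-\theta_0^2-\theta_1^2)}\,
\tau(t,\mathfrak s^km).
\]
Hence Theorem $\ref{thm2.1}$ gives the asymptotics and the constant on the ray
$\arg t=\pi k+\pi/2$ whenever $\mathfrak s^km\in\U_i$. Theorem $\ref{thm2.2}$
does so on $\arg t=\pi k$ whenever $\mathfrak s^km\in\U_+$.
\end{cor}

\subsection{Examples}
The following comparisons are checks and play no part in the proofs.

\begin{exa}
For $\sigma=\lambda=\theta_0+\theta_1$, formula \eqref{2.4} becomes
\[
\Upsilon_i=e^{\pi i(\theta_0+a_0)(\theta_1-a_1)}\,
\frac{G(1+\theta_0\pm a_0)}{G(1+2\theta_0)}\,
\frac{G(1+\theta_1\pm a_1)}{G(1+2\theta_1)}\,
\frac{G(1+2\sigma)}{G(1+\sigma\pm\theta_*)} .
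\]
This is the quotient of the Fisher--Hartwig constants for two separate
singularities and for the merged one, as in \cite{CK}.
\end{exa}

\begin{exa}
Let $K_s$ have the kernel $\sin(x-y)/(\pi(x-y))$ on $(-s,s)$. The determinant
$\det(1-\gamma K_s)$ corresponds to $t=4is$, $m^1_{11}=1-\gamma$ and the limiting
values $\theta_0=\theta_1=\theta_*=\sigma=\lambda=0$. The leading term in Theorem
\ref{thm2.1} becomes $G(1+\nu)^2G(1-\nu)^2(4s)^{-2\nu^2}e^{4i\nu s}$, as in
\cite{BW}. For $\gamma=1$, Corollary \ref{cor2.3} gives
$\Upsilon_+t^{-1/4}e^{t^2/32}=\sqrt\pi\,G(\frac12)^2s^{-1/4}e^{-s^2/2}$. Here
$\sqrt\pi\,G(\frac12)^2=2^{1/12}e^{3\zeta'(-1)}$ is the Widom--Dyson constant
\cite{K,E}.
\end{exa}

\section{Basic facts}\label{sc3}
The symbol $d$ denotes the differential on $\M$ at fixed $t$ and $z$, and a prime
now means $\partial/\partial z$. All estimates are locally uniform in $m$. They
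concern functions holomorphic in $m$, so by Cauchy's inequalities they survive
the application of $d$. An identity containing $d\ln$ is asserted on the dense
set where the arguments are finite and non-zero.

We write $\langle u,v\rangle=\det(u,v)$, and $b^j=(b^j_1,b^j_2)^T$ for the first
column of $B_j$. The classical formulas we use are in \cite{DLMF}. In particular,
\begin{gather}\label{3.1}
x\,d\ln\Gamma(1+x)=d\bigl(\ln G(1+x)+\tfrac12x^2+\tfrac12x(1-\ln2\pi)\bigr),\\
\label{3.2}
d\ln\hG(x)=\ln2\pi\,dx-x\,\ell(x),\qquad \ell(x):=d\ln\sin\pi x .
\end{gather}
Expanding $\cot\pi x$ in powers of $e^{-2\pi ix}$ and integrating \eqref{3.2}
from $0$, we obtain
\begin{equation}\label{3.3}
\hG(x)=(2\pi)^xe^{-\pi ix^2/2+\pi i/12}(1+o(1))
\end{equation}
as $\im x\to-\infty$ with $\re x$ bounded.

\subsection{The differential of the tau function}
For an invertible matrix $Q$ put
$\alpha_\theta(Q)=\theta\,\tr(\sigma_3Q^{-1}dQ)$. With $A=\theta Q\sigma_3Q^{-1}$
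we have
\begin{equation}\label{3.4}
\alpha_\theta(XQ)=\alpha_\theta(Q)+\tr(AX^{-1}dX).
\end{equation}
If $\det Q=1$, then $2\theta Q_{11}Q_{22}=A_{11}+\theta$ and
$2\theta Q_{12}Q_{21}=A_{11}-\theta$, so that
\begin{equation}\label{3.5}
\alpha_\theta(Q)=(\theta+A_{11})\,d\ln Q_{11}+(\theta-A_{11})\,d\ln Q_{21}.
\end{equation}
Let $Q_j=\Phi_j(j)$ and $\delta=\theta_*^2-\theta_0^2-\theta_1^2$. Define
\[
\Omega(t)=\alpha_{\theta_0}(Q_0)+\alpha_{\theta_1}(Q_1)
-t\,d(\Phi_\infty)_{11}+\ln t\,d\delta .
\]

\begin{lem}[cf.\ \cite{ILP,IP2}]\label{lem3.1}
We have $\partial_t\Omega=dH$.
\end{lem}
\begin{proof}
Put $C=A_0+A_1$. Substitution of (ii) into \eqref{1.1} gives
\begin{equation}\label{3.6}
-(\Phi_\infty)_{11}=(A_1)_{11}+t^{-1}C_{12}C_{21}=H-\delta/t .
\end{equation}
Since $\partial_tQ_j=(\frac j2\sigma_3+U)Q_j$, we have
$\partial_t\alpha_{\theta_j}(Q_j)=\tr(A_j\,dU)$. The sum over $j$ is
$t^{-1}d(C_{12}C_{21})$. By \eqref{1.2},
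\[
t\,\partial_t(A_1)_{11}=C_{12}(A_1)_{21}-C_{21}(A_1)_{12}
=-\partial_t(C_{12}C_{21}).
\]
Hence $\partial_t(-t(\Phi_\infty)_{11})=(A_1)_{11}$. Adding the terms and using
\eqref{3.6} proves the lemma.
\end{proof}

\subsection{Two model systems}
\begin{lem}\label{lem3.2}
Let $2\theta\notin\mathbb Z$ and $a\pm\theta\notin\mathbb Z\setminus\{0\}$. Let
$B\in SL_2(\mathbb C)$ have the first column $b$, and suppose that
$Be^{2\pi i\theta\sigma_3}B^{-1}=\tilde S_-e^{2\pi ia\sigma_3}\tilde S_+$ with
$\tilde S_-$ lower and $\tilde S_+$ upper unipotent. Then there is a function
\[
W(\zeta;\theta,a,B)=\hat W(\zeta)\zeta^{\theta\sigma_3}B^{-1},
\]
with $\hat W$ entire, $SL_2$-valued and holomorphic in the data, such that
\begin{equation}\label{3.7}
W=(I+W_1\zeta^{-1}+O(\zeta^{-2}))\zeta^{a\sigma_3}e^{\zeta\sigma_3/2},\qquad
0\le\arg\zeta\le\pi .
\end{equation}
The same expansion holds for $W\tilde S_-$ in $-\pi\le\arg\zeta\le0$. Moreover
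$(W_1)_{11}=a^2-\theta^2$, and $\alpha_\theta(\hat W(0))-d(W_1)_{11}$ equals
\[
w(\theta,a,b):=(\theta+a)\,d\ln b_1
+(\theta-a)\,d\ln(e^{-\pi i(\theta+a)}b_2)
+d\ln\frac{G(1+\theta\pm a)}{G(1+2\theta)} .
\]
\end{lem}
\begin{proof}
Index the two columns by $\epsilon=+,-$ and define $Q$ by
\[
Q_{1\epsilon}=\frac{\Gamma(1+\epsilon\theta+a)}{\Gamma(1+2\epsilon\theta)}
B_{1\epsilon},\qquad
Q_{2\epsilon}=e^{-\pi i(\epsilon\theta+a)}
\frac{\Gamma(1+\epsilon\theta-a)}{\Gamma(1+2\epsilon\theta)}B_{2\epsilon}.
\]
The hypothesis on $B$ says that
$B_{1,\epsilon}B_{2,-\epsilon}=e^{\pi i(a-\epsilon\theta)}
\sin\pi(a+\epsilon\theta)/\sin2\pi\theta$. By the reflection formula,
$Q_{1,\epsilon}Q_{2,-\epsilon}=(a+\epsilon\theta)/(2\theta)$. Thus $\det Q=1$,
and $A=\theta Q\sigma_3Q^{-1}$ has $A_{11}=a$.

The system $\partial_\zeta W=(\frac12\sigma_3+A/\zeta)W$ has the solutions
\[
\zeta^{\epsilon\theta}\begin{pmatrix}
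Q_{1\epsilon}\,e^{\zeta/2}\,{}_1F_1(\epsilon\theta-a;1+2\epsilon\theta;-\zeta)\\
Q_{2\epsilon}\,e^{-\zeta/2}\,{}_1F_1(\epsilon\theta+a;1+2\epsilon\theta;\zeta)
\end{pmatrix}.
\]
Use ${}_1F_1(p;q;-x)\sim\Gamma(q)x^{-p}/\Gamma(q-p)$, as $x\to+\infty$, in the
first component on $\arg\zeta=0$ and in the second on $\arg\zeta=\pi$. It shows
that these solutions are the columns of $WB$, where $W$ is the canonical solution
\eqref{3.7}. Hence $\hat W(0)=Q$. The Stokes matrix is $\tilde S_-$ by uniqueness
of the triangular factorisation of the monodromy. As in \eqref{3.6},
$(W_1)_{11}=-A_{12}A_{21}=a^2-\theta^2$. Finally insert $Q$ into \eqref{3.5} and
apply \eqref{3.1}. The polynomial terms add up to $d(a^2-\theta^2)$.
\end{proof}

On $\U_0$ choose, locally and holomorphically, a matrix $B\in SL_2(\mathbb C)$
with $M=Be^{2\pi i\sigma\sigma_3}B^{-1}$. From now on $b$ is its first column. Put
\[
y_1=\theta_0+\theta_1+\sigma,\quad y_2=\theta_0-\theta_1-\sigma,\quad
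y_3=\theta_1-\theta_0-\sigma,\quad y_4=\theta_0+\theta_1-\sigma .
\]

\begin{lem}\label{lem3.3}
For $m\in\U_0$ there is an $SL_2$-valued function $F$, holomorphic in the data,
that satisfies \textup{(i)} with local factors $F_j$, and for which
$FBz^{-\sigma\sigma_3}$ is holomorphic at $\infty$ with value $I$. The form
$\alpha_F=\sum_j\alpha_{\theta_j}(F_j(j))$ is given by
\begin{align*}
\alpha_F={}&y_1\,d\ln(e^{-\pi i\theta_1}\langle b^0,b^1\rangle)
+y_2\,d\ln(e^{-\pi i(\theta_0+\sigma)}\langle b,b^0\rangle)
+y_3\,d\ln\langle b,b^1\rangle\\
&+d\ln\frac{\prod_{k=1}^4G(1+y_k)}{G(1+2\theta_0)G(1+2\theta_1)G(1-2\sigma)} .
\end{align*}
\end{lem}
\begin{proof}
First let $m$ be generic. The irreducible pair $(M^0,M^1)$ is determined up to
conjugation by the traces of $M^0$, $M^1$ and $M$. Therefore $F$ exists and
solves a hypergeometric system $F'=(C_0/z+C_1/(z-1))F$ with
$C_0+C_1=\sigma\sigma_3$.

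Let $f^j=f^j_2\,(v_j,1)^T$ be the first column of $F_j(j)$, and let
$k=(C_0)_{21}=-(C_1)_{21}$. The eigenvector equations give
$kv_0=\theta_0+(C_0)_{11}$ and $-kv_1=\theta_1+(C_1)_{11}$. Hence
$k(v_0-v_1)=y_1$, and by \eqref{3.5}
\begin{equation}\label{3.8}
\begin{split}
\alpha_F&=2\theta_0\,d\ln f^0_2+2\theta_1\,d\ln f^1_2+k\,d(v_0-v_1)\\
&=y_1\,d\ln\langle f^0,f^1\rangle+y_2\,d\ln f^0_2+y_3\,d\ln f^1_2 .
\end{split}
\end{equation}
The second components of $Fb^0$ and $Fb^1$ are
\begin{gather*}
f^0_2\,z^{\theta_0}(1-z)^{\theta_1}\,{}_2F_1(y_1,1+y_4;1+2\theta_0;z),\\
f^1_2\,z^{\theta_0}(z-1)^{\theta_1}\,{}_2F_1(y_1,1+y_4;1+2\theta_1;1-z).
\end{gather*}
Their coefficients of $z^{-\sigma}$ at infinity are
\begin{equation}\label{3.9}
\begin{split}
\langle b,b^0\rangle&=e^{\pi i(\theta_0+\sigma)}
\frac{\Gamma(1+2\theta_0)\Gamma(1-2\sigma)}{\Gamma(1+y_2)\Gamma(1+y_4)}f^0_2,\\
\langle b,b^1\rangle&=
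\frac{\Gamma(1+2\theta_1)\Gamma(1-2\sigma)}{\Gamma(1+y_3)\Gamma(1+y_4)}f^1_2 .
\end{split}
\end{equation}
The coefficient of $(z-1)^{-\theta_1}$ in $Fb^0$ is an eigenvector of $C_1$ for
$-\theta_1$. By the connection formula at $z=1$ it equals
\[
e^{\pi i\theta_1}\frac{\Gamma(1+2\theta_0)\Gamma(2\theta_1)}
{\Gamma(y_1)\Gamma(1+y_4)}f^0_2\,\bigl(v_1+2\theta_1/k,\,1\bigr)^T .
\]
Evaluating $\langle Fb^0,Fb^1\rangle$ at $z=1$, we get
\begin{equation}\label{3.10}
\langle b^0,b^1\rangle=e^{\pi i\theta_1}
\frac{\Gamma(1+2\theta_0)\Gamma(1+2\theta_1)}{\Gamma(1+y_1)\Gamma(1+y_4)}
\langle f^0,f^1\rangle .
\end{equation}
Insert \eqref{3.9} and \eqref{3.10} into \eqref{3.8}. Each $d\ln\Gamma(1+x)$
occurs with the coefficient $x$ or $-x$, and the polynomial terms of \eqref{3.1}
cancel. This gives the stated formula.

Formulas \eqref{3.9} and their versions with the signs of $\theta_j$ and $\sigma$
reversed express every entry of $F_j(j)$ as the corresponding entry of
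$B^{-1}B_j$ times a factor holomorphic on $\U_0$. Hence $F_j(j)$ and $C_j$ extend
holomorphically to non-generic points of $\U_0$. The local exponents are
non-resonant, so $F$ extends as well and keeps its properties.
\end{proof}

\subsection{A gluing formula}
Let $t\to\infty$ along a fixed ray. Cut the plane along finitely many rays and
segments. In each piece take a branch of $\Phi$, multiplied on the right by a
matrix depending only on $m$, and call the result $Y$. The inverse problem
becomes a Riemann--Hilbert problem for $Y$.

Fix finitely many disjoint closed discs, two of them centred at $0$ and $1$.
Suppose that we have $SL_2$-valued functions $P$ outside the discs and
$P^{\rm in}$ inside them, holomorphic in $m$, with the following properties for
some $\varepsilon>0$.
\begin{itemize}
\item[(a)] $P^{\rm in}$ has the same jumps as $Y$ and the same local form at $0$
and $1$, with matrices $Q^{\rm in}_j$ in place of $Q_j$.
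\item[(b)] $P=N(z)D(z)^{\sigma_3}e^{tg(z)\sigma_3/2}$, where $N$ and $g$ do not
depend on $t$ or $m$, and $D'/D$ does not depend on $t$. The jumps of $P$ are
locally constant in $z$. Outside the discs the jumps prescribed for $YP^{-1}$ are
$I+O(e^{-\varepsilon|t|(1+|z|)})$.
\item[(c)] In the piece where $Y=\Phi$ we have
$P=(I+P_\infty z^{-1}+\cdots)c^{\sigma_3}z^{\theta_*\sigma_3}e^{tz\sigma_3/2}$,
and condition (ii) amounts to $c^{\sigma_3}YP^{-1}\to I$.
\item[(d)] On the circles $J:=P^{\rm in}P^{-1}=NKN^{-1}$, where $K-I$ and $K'$
are $O(|t|^{-\varepsilon})$.
\end{itemize}

\begin{lem}\label{lem3.4}
Under these conditions $\Phi$ exists for large $t$, and
\begin{align*}
\Omega(t)={}&\alpha_{\theta_0}(Q_0^{\rm in})+\alpha_{\theta_1}(Q_1^{\rm in})
-t\,d(P_\infty)_{11}-2\theta_*\,d\ln c+\ln t\,d\delta\\
&-\sum\frac1{2\pi i}\oint\frac t2\,g'\,\tr(\sigma_3K^{-1}dK)\,dz+o(1).
\end{align*}
The sum runs over the positively oriented circles.
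\end{lem}
\begin{proof}
The jumps for $R=c^{\sigma_3}YP^{-1}$, with $P^{\rm in}$ in place of $P$ in the
discs, tend to $I$ in $L^2\cap L^\infty$. By the small norm theorem
\cite{DZ,FIKN}, $R$ exists, is holomorphic in $m$, and equals
$I+R_1z^{-1}+O(z^{-2})$ at infinity. The boundary values of $R^{\pm1}-I$, and
hence those of $dR$, tend to $0$ in $L^2$. Thus $\Phi$ exists, with
\[
Q_j=c^{-\sigma_3}R(j)Q_j^{\rm in},\qquad
(\Phi_\infty)_{11}=(P_\infty)_{11}+(R_1)_{11}.
\]
Put $\mathcal A=P'P^{-1}$ and $\eta=\tr(\mathcal AR^{-1}dR)$ outside the discs.
Define $\mathcal A^{\rm in}$ and $\eta^{\rm in}$ in the same way inside. By
\eqref{3.4}, $\Omega$ is the first line of the assertion plus
\begin{equation}\label{3.11}
\operatorname{res}_0\eta^{\rm in}+\operatorname{res}_1\eta^{\rm in}
-t\,d(R_1)_{11}.
\end{equation}
At infinity $\eta=t\,d(R_1)_{11}z^{-1}+O(z^{-2})$. Outside the discs $\mathcal A$
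has no jumps and is $O(t)$, so the integrals of the jumps of $\eta$ along the cuts
tend to zero. By Cauchy's theorem, \eqref{3.11} therefore equals
$\sum\frac1{2\pi i}\oint(\eta^{\rm in}-\eta)\,dz+o(1)$.

On a circle the inner boundary value of $R$ is $R^{\rm in}=RJ^{-1}$, and
$\mathcal A^{\rm in}=J'J^{-1}+J\mathcal AJ^{-1}$. Hence
\[
\eta^{\rm in}-\eta=\tr\bigl(J'J^{-1}(R^{\rm in})^{-1}dR^{\rm in}\bigr)
-\tr(\mathcal AJ^{-1}dJ).
\]
The integral of the first term tends to zero. In the second,
$\mathcal A=\frac t2g'N\sigma_3N^{-1}+O(1)$ and
$J^{-1}dJ=NK^{-1}dK\,N^{-1}=o(1)$. The lemma follows.
\end{proof}

In each application $K=\rho^{\sigma_3}\hat K\rho^{-\sigma_3}$, with a scalar
function $\rho$ and $\det\hat K=1$. Then
\begin{equation}\label{3.12}
\begin{split}
\tr(\sigma_3K^{-1}dK)={}&\hat K_{22}\,d\hat K_{11}-\hat K_{11}\,d\hat K_{22}
+\hat K_{21}\,d\hat K_{12}-\hat K_{12}\,d\hat K_{21}\\
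&+4\hat K_{12}\hat K_{21}\,d\ln\rho .
\end{split}
\end{equation}

\section{Limits of the form $\Omega$}\label{sc4}
Put
\begin{gather*}
E_0=(\sigma^2-\theta_0^2-\theta_1^2)\ln t,\qquad E_i=a_1t+2a_0a_1\ln t,\\
E_+=\tfrac1{32}t^2+\tfrac12(\theta_*+i\omega)t
+(\theta_0^2+\theta_1^2+\theta_*^2-\tfrac12\omega^2-\tfrac14)\ln t .
\end{gather*}
Each proposition below includes the existence of $\Phi$ near the limit. The
convergence is locally uniform on the whole open set named, so the limit is a
holomorphic form there.

\subsection{The origin}
\begin{prop}\label{prop4.1}
On $\U_0$, as $t\to0$ with bounded argument, we have
$H=\partial_tE_0+O(|t|^{-2|\re\sigma|})$ and
\[
\Omega-dE_0\to\Omega_0:=w(\sigma,\theta_*,b)+\alpha_F .
\]
\end{prop}
\begin{proof}
Let $\zeta=tz$ and $W=W(\zeta;\sigma,\theta_*,B)$. We seek $\Phi$ in the form
\[
t^{\theta_*\sigma_3}\Phi=\begin{cases}R(\zeta)W(\zeta),&|\zeta|>1,\\
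R(\zeta)\hat W(\zeta)t^{\sigma\sigma_3}F(z),&|\zeta|<1,\end{cases}
\]
with $R(\infty)=I$. The jump of $R$ on $|\zeta|=1$ is
$\hat Wt^{\sigma\sigma_3}(I+O(t))t^{-\sigma\sigma_3}\hat W^{-1}=I+O(r)$, where
$r=|t|^{1-2|\re\sigma|}$. So $R$ exists and equals $I+O(r)$. It follows that
$t(\Phi_\infty)_{11}=(W_1)_{11}+O(r)=\theta_*^2-\sigma^2+O(r)$. With \eqref{3.6}
this gives the estimate for $H$.

Put $X=R\hat W$. Then $Q_j=t^{-\theta_*\sigma_3}X(jt)t^{\sigma\sigma_3}F_j(j)$,
and \eqref{3.4} gives
\[
\sum_j\alpha_{\theta_j}(Q_j)=\alpha_F+\ln t\,d(\sigma^2-\theta_*^2)
+\sum_j\tr\bigl(t^{\sigma\sigma_3}C_jt^{-\sigma\sigma_3}X(jt)^{-1}dX(jt)\bigr).
\]
Replacing $X(t)$ by $X(0)$ changes the last sum by $O(r)$. Since
$C_0+C_1=\sigma\sigma_3$, that sum tends to $\alpha_\sigma(\hat W(0))$. Now apply
Lemma \ref{lem3.2}.
\end{proof}

\subsection{The imaginary axis}
On $\U_i$ write $M^1=LT$, with $L$ lower unipotent and
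\[
T=\begin{pmatrix}e^{2\pi ia_1}&m^1_{12}\\0&e^{-2\pi ia_1}\end{pmatrix}.
\]

\begin{prop}\label{prop4.2}
On $\U_i$, as $t\to\infty$ with $\arg t=\pi/2$,
\[
\Omega-dE_i\to\Omega_i:=w(\theta_1,a_1,b^1)+w(\theta_0,a_0,Tb^0)
-2\pi i\,a_0\,da_1 .
\]
\end{prop}
\begin{proof}
The matrix $TM^0T^{-1}=L^{-1}MT^{-1}$ has the $(1,1)$-entry $e^{2\pi ia_0}$ and
the lower unipotent factor $L^{-1}S_-$. Cut the plane along $\re z=0$ and
$\re z=1$. Continue $\Phi$ across $(1,\infty)$ and then leftwards through the
lower half plane. In the right, middle and left pieces let $Y$ be $\Phi$,
$\Phi L$ and $\Phi S_-$, respectively. In terms of the original branch on
$\im z>0$, the middle one is $\Phi T^{-1}$. Take
\[
N=I,\quad g=z,\quad D=t^{\theta_*/2}z^{a_0}(z-1)^{a_1},\quad
\arg z,\ \arg(z-1)\in[-\tfrac{3\pi}2,\tfrac\pi2].
\]
On the downward half lines the jumps of $Y$ are lower unipotent. On the upward
ones they are the diagonal jumps of $P$ times upper unipotent matrices. Since
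$\re tz=-|t|\,\im z$, conditions (b) and (c) hold, with $c=t^{\theta_*/2}$ and
$(P_\infty)_{11}=-a_1$.

In the disc at $j$ let $\zeta=t(z-j)$ and $P^{\rm in}=\rho_j^{\sigma_3}W^{(j)}$,
where
\begin{align*}
W^{(1)}&=W(\zeta;\theta_1,a_1,B_1),&\rho_1&=t^{-\nu}z^{a_0}e^{t/2},\\
W^{(0)}&=W(\zeta;\theta_0,a_0,TB_0),&\rho_0&=t^{\nu}(z-1)^{a_1}.
\end{align*}
Here $W$ is replaced by $W\tilde S_-$ for $\im\zeta<0$. Then (a) holds. On the
circles $K=\rho_j^{\sigma_3}\hat K\rho_j^{-\sigma_3}$ with
$\hat K=I+W^{(j)}_1\zeta^{-1}+O(\zeta^{-2})$. Thus $K-I$ and $K'$ are
$O(|t|^{2|\re\nu|-1})$, which is (d).

By \eqref{3.12}, the circle at $j$ contributes $-d(W_1^{(j)})_{11}+o(1)$ to
$\Omega$. Also
$Q_j^{\rm in}=\rho_j(j)^{\sigma_3}\hat W^{(j)}(0)t^{\theta_j\sigma_3}$, so
\[
\alpha_{\theta_j}(Q_j^{\rm in})=\alpha_{\theta_j}(\hat W^{(j)}(0))
+2a_j\,d\ln\rho_j(j)+\ln t\,d(\theta_j^2).
\]
Since $\rho_0(0)=t^\nu e^{-\pi ia_1}$, we have
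\[
\sum_j2a_j\,d\ln\rho_j(j)-2\theta_*\,d\ln c
=-\ln t\,d(a_0^2+a_1^2)-2\pi i\,a_0\,da_1 .
\]
Lemmas \ref{lem3.2} and \ref{lem3.4} give the result.
\end{proof}

\subsection{The real axis}
\begin{prop}\label{prop4.3}
On $\U_+$, as $t\to+\infty$, the form $\Omega-dE_+$ tends to
\begin{align*}
\Omega_+:={}&2\theta_1\,d\ln b^1_1+2\theta_0\,d\ln b^0_2
+(\theta_*-\theta_1)\,d\ln m^1_{12}-\theta_0\,d\ln m^0_{21}\\
&-\pi i(\theta_*\,d\omega+2\theta_0\,d\theta_0+2\omega\,d\nu)\\
&+d\ln\frac{(2\pi)^{\theta_0+\theta_1+\omega/2}e^{\pi i\omega^2/4}G(1-\omega)}
{2^{\omega^2/2+4\theta_0^2+4\theta_1^2+2\theta_*^2}G(1+2\theta_0)G(1+2\theta_1)} .
\end{align*}
\end{prop}
\begin{proof}
(1) \emph{The outer function.} Let $Y^\circ=\Phi$ for $\im z>0$. For $\im z<0$ let
$Y^\circ=\Phi S_-$, continued across $(1,\infty)$. Subscripts $\pm$ on functions
of $z$ denote boundary values from above and below. On $(0,1)$ we have
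$Y^\circ_+=Y^\circ_-V$, where
\[
V=S_-^{-1}M^1=e^{2\pi i\theta_*\sigma_3}S_+(M^0)^{-1}
=\begin{pmatrix}m^1_{11}&m^1_{12}\\
-e^{-2\pi i\theta_*}m^0_{21}&e^{-2\pi i\theta_*}m^0_{11}\end{pmatrix}.
\]
Since $-V_{12}V_{21}=e^{2\pi i\omega}\ne0$, there are factorisations
\[
V=L_-V^{(1)}L_+=T_-V^{(0)}T_+,
\]
\[
V^{(1)}=\begin{pmatrix}0&V_{12}\\-V_{12}^{-1}&0\end{pmatrix},\qquad
V^{(0)}=\begin{pmatrix}0&-V_{21}^{-1}\\V_{21}&0\end{pmatrix}.
\]
Here $L_+$ and $L_-$ are lower unipotent, with the entries $V_{11}/V_{12}$ and
$V_{22}/V_{12}$. Likewise $T_+$ and $T_-$ are upper unipotent, with the entries
$V_{22}/V_{21}$ and $V_{11}/V_{21}$.

Define $Y$ by multiplying $Y^\circ$ on the right by $L_+^{-1}$, $L_-$, $T_+^{-1}$
and $T_-$ in the sectors where $\arg(z-\frac12)$ lies in $(0,\frac\pi4)$,
$(-\frac\pi4,0)$, $(\frac{3\pi}4,\pi)$ and $(-\pi,-\frac{3\pi}4)$, respectively.
The jump of $Y$ is $V^{(0)}$ on $(0,\frac12)$ and $V^{(1)}$ on $(\frac12,1)$. The
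other jumps are lower unipotent for $\re z>\frac12$ and upper unipotent for
$\re z<\frac12$, apart from a factor $e^{2\pi i\theta_*\sigma_3}$ on
$(-\infty,0)$.

Let $g=\sqrt{z(z-1)}\sim z$, cut along $[0,1]$, and let $\varphi=2z-1+2g$. With
principal branches put
\[
N=\Bigl(\frac{z-1}z\Bigr)^{\sigma_2/4},\qquad D=V_{12}^{-1/2}\hat D,\qquad
\hat D=e^{\pi i\omega/2}\varphi^{\theta_*}
\Bigl(\frac{\varphi-i}{\varphi+i}\Bigr)^{\omega}.
\]
On $(0,1)$ we have $N_+=N_-\,i\sigma_2$ and $g_+=-g_-$. The product $D_+D_-$
equals $V_{12}^{-1}$ on $(\frac12,1)$ and $-V_{21}$ on $(0,\frac12)$. So $P$
reproduces the jumps $V^{(0)}$, $V^{(1)}$ and $e^{2\pi i\theta_*\sigma_3}$.

Off $[0,1]$ the sign of $\re g$ is that of $\re z-\frac12$. Therefore (b) and (c)
hold outside small discs at $0,\frac12,1$, with
\[
c=V_{12}^{-1/2}e^{\pi i\omega/2}4^{\theta_*}e^{-t/4},\qquad
(P_\infty)_{11}=-\tfrac1{16}t-\tfrac12(\theta_*+i\omega).
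\]
Hence $-t\,d(P_\infty)_{11}-2\theta_*\,d\ln c$ equals
\begin{equation}\label{4.1}
\tfrac t2\,d(\theta_*+i\omega)+\theta_*\,d\ln m^1_{12}-\pi i\,\theta_*\,d\omega
-d\ln2^{2\theta_*^2}.
\end{equation}

(2) \emph{The disc at $1$.} Write $\theta=\theta_1$ and $\xi=tg/2$, so that
$\xi^2$ is a local coordinate. With modified Bessel functions put
\[
\mathcal B=\begin{pmatrix}I_{2\theta}(\xi)&I_{-2\theta}(\xi)\\
\xi\partial_\xi I_{2\theta}(\xi)&\xi\partial_\xi I_{-2\theta}(\xi)\end{pmatrix}
\begin{pmatrix}(B_1)_{11}&0\\0&(B_1)_{12}\end{pmatrix}B_1^{-1}.
\]
It has the local form (i) and a constant non-zero determinant, because
\begin{equation}\label{4.2}
V_{12}=-2i\sin2\pi\theta\,(B_1)_{11}(B_1)_{12}.
\end{equation}
Its second column is
$\mathbf k(\xi)=\frac i\pi V_{12}(K_{2\theta},\xi\partial_\xi K_{2\theta})^T$.

Form $\mathcal B^Y$ from $\mathcal B$ in the way $Y$ was formed from $\Phi$. With
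the standard basis $e_1,e_2$ we have $L_+^{-1}e_1=-(M^1)^{-1}e_2/V_{12}$ and
$S_-L_-e_1=M^1e_2/V_{12}$. The first column of $\mathcal B^Y$ for $\pm\im z>0$ is
therefore $\mp\mathbf k(e^{\mp\pi i}\xi)/V_{12}$. Hankel's expansion gives,
uniformly on the circle,
\begin{gather*}
\mathcal B^Y=(V_{12}/2\pi)^{1/2}\,\xi^{-\sigma_3/2}\,\Pi\,\hat K\,
V_{12}^{-\sigma_3/2}e^{\xi\sigma_3},\qquad
\Pi=\begin{pmatrix}1&i\\1&-i\end{pmatrix},\\
\hat K=I-\bigl((2\theta^2+\tfrac18)\sigma_3+\tfrac i4\sigma_1\bigr)\xi^{-1}
+O(\xi^{-2}).
\end{gather*}
The matrix $\mathcal E=N\hat D^{\sigma_3}\Pi^{-1}\xi^{\sigma_3/2}$ has no jump and
is $O(|z-1|^{-1/2})$, so it is holomorphic in the disc. Thus
$P^{\rm in}=(2\pi/V_{12})^{1/2}\mathcal E\mathcal B^Y$ satisfies (a) and (d), with
$\rho=\hat D$. Since $\oint\xi'\xi^{-1}dz=\pi i$, formula \eqref{3.12} shows that
the circle contributes $2\,d(\theta^2)+o(1)$.

Up to a scalar factor, $Q_1^{\rm in}$ is
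\[
\mathcal E(1)\begin{pmatrix}1&1\\2\theta&-2\theta\end{pmatrix}
\operatorname{diag}\Bigl(\frac{(B_1)_{11}(t/4)^{2\theta}}{\Gamma(1+2\theta)},\,
\frac{(B_1)_{12}(t/4)^{-2\theta}}{\Gamma(1-2\theta)}\Bigr).
\]
The form $\alpha_\theta$ vanishes on the middle factor. Moreover,
\[
\mathcal E^{-1}d\mathcal E=\begin{pmatrix}0&\xi^{-1}\\ \xi&0\end{pmatrix}
d\ln\hat D
\]
is $O(t^{-1})$ at $z=1$, because $\ln\hat D=O(g)$ there and does not depend on
$t$. Up to $o(1)$ the total contribution of this disc is thus
\[
\theta\,d\ln\frac{(B_1)_{11}\Gamma(1-2\theta)}{(B_1)_{12}\Gamma(1+2\theta)}
+2\bigl(1+\ln\tfrac t4\bigr)d(\theta^2).
\]
By \eqref{3.1}, \eqref{3.2} and \eqref{4.2} this equals
\begin{equation}\label{4.3}
2\theta_1\,d\ln b^1_1-\theta_1\,d\ln m^1_{12}
+d\ln\frac{(2\pi)^{\theta_1}(t/4)^{2\theta_1^2}}{G(1+2\theta_1)} .
\end{equation}

(3) \emph{The disc at $0$.} Multiply both $Y$ and $P$ by
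$e^{2\pi i\theta_*\sigma_3}$ in the lower half of the disc. This removes the
diagonal jump, and the construction becomes the mirror image of (2). In
$\mathcal B$ take $\theta=\theta_0$, $\xi=-tg/2$ and $B_0$, with the diagonal
factor $\operatorname{diag}((B_0)_{21},(B_0)_{22})$. The two columns exchange
their roles, and $m^0_{21}=2i\sin2\pi\theta_0\,(B_0)_{21}(B_0)_{22}$ replaces
$V_{12}$. We have $D(0)^2=m^0_{21}$, and the holomorphic factor is
$\mathcal E=N(D/D(0))^{\sigma_3}\sigma_1\Pi^{-1}\xi^{\sigma_3/2}$.

The circle again contributes $2\,d(\theta_0^2)+o(1)$. For $\im z>0$ we have
$\xi\sim\frac t2(e^{-\pi i}z)^{1/2}$, so $Q_0^{\rm in}$ acquires the right factor
$e^{-\pi i\theta_0\sigma_3}$. The total contribution is
\begin{equation}\label{4.4}
2\theta_0\,d\ln b^0_2-\theta_0\,d\ln m^0_{21}-2\pi i\,\theta_0\,d\theta_0
+d\ln\frac{(2\pi)^{\theta_0}(t/4)^{2\theta_0^2}}{G(1+2\theta_0)} .
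\end{equation}

(4) \emph{The disc at $\frac12$.} Multiply both $Y$ and $P$ by $V^{(1)}$ in the
lower half of the disc. This replaces $N,D,g$ by their continuations from above
across $(\frac12,1)$. It does not change $g'N\sigma_3N^{-1}$, so these branches
may be used in Lemma \ref{lem3.4}. Define $\zeta\sim\sqrt{2t}\,(z-\frac12)$ by
$tg/2=i(t-\zeta^2)/4$. Then
\[
P=N\rho^{\sigma_3}\zeta^{\omega\sigma_3}e^{-i\zeta^2\sigma_3/4},
\]
where $\rho=D\zeta^{-\omega}e^{it/4}$ is holomorphic without zeros and
\[
\rho(\tfrac12)^2=V_{12}^{-1}e^{\pi i\theta_*}(2t)^{-\omega}e^{it/2}.
\]

Put $p=-V_{12}V_{22}$ and $q=V_{11}/V_{12}$, so that $1+pq=e^{2\pi i\omega}$. Put
also
\[
\beta_1=\frac{e^{\pi i/4-\pi i\omega/2}}{\sqrt{2\pi}}\,\Gamma(1+\omega)\,p,\qquad
\beta_2=-\frac{e^{-\pi i/4-\pi i\omega/2}}{\sqrt{2\pi}}\,\Gamma(1-\omega)\,q .
\]
These are holomorphic on $\U_+$, and $\beta_1\beta_2=-i\omega$. Let $Z^\pm$ be the
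canonical solutions in $\pm\im\zeta>0$ of Weber's system
\[
\partial_\zeta Z=\begin{pmatrix}-i\zeta/2&i\beta_1\\-i\beta_2&i\zeta/2\end{pmatrix}Z .
\]
They have the form $\hat K\zeta^{\omega\sigma_3}e^{-i\zeta^2\sigma_3/4}$ with
\begin{equation}\label{4.5}
\hat K=I+\frac1\zeta\begin{pmatrix}0&\beta_1\\ \beta_2&0\end{pmatrix}
+\frac{i(\omega^2\sigma_3-\omega I)}{2\zeta^2}+O(\zeta^{-3}).
\end{equation}
In terms of the parabolic cylinder function $\mathsf D_\omega$,
\[
Z^+_{11}=e^{3\pi i\omega/4}\mathsf D_\omega(e^{-3\pi i/4}\zeta),\qquad
Z^-_{11}=e^{-\pi i\omega/4}\mathsf D_\omega(e^{\pi i/4}\zeta).
\]
The Wronskian of $\mathsf D_\omega(x)$ and $\mathsf D_\omega(-x)$ is
$\sqrt{2\pi}/\Gamma(-\omega)$. It gives the $(2,1)$-entry of
\[
(Z^-)^{-1}Z^+=\begin{pmatrix}1+pq&p\\q&1\end{pmatrix}=(V^{(1)})^{-1}V .
\]
The diagonal entries are read off on the real axis, and the remaining one follows
from the determinant. The cases $pq=0$ follow by continuity.

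Thus $Z^+$ and $Z^-(V^{(1)})^{-1}$ have the jump of $Y^\circ$. Apply to them the
right factors that were applied to $Y^\circ$, and multiply on the left by
$N\rho^{\sigma_3}$. This defines $P^{\rm in}$, and (a) holds. In each sector
adjacent to the real axis, the resulting columns are the solutions recessive on
the two neighbouring diagonal rays. So \eqref{4.5} holds uniformly on the circle,
and $K-I$ and $K'$ are $O(t^{|\re\omega|-1/2})$. This is (d).

Since $\frac t2g'=-\frac i2\zeta\zeta'$, formulas \eqref{3.12} and \eqref{4.5}
show that the circle contributes
\[
\tfrac i2\bigl(i\,d(\omega^2)+\beta_2\,d\beta_1-\beta_1\,d\beta_2
-4i\omega\,d\ln\rho(\tfrac12)\bigr)+o(1),
\]
locally uniformly on all of $\U_+$. Where $\beta_2\ne0$ the main term is
\[
-\omega\,d\omega+\tfrac12d\omega-\omega\,d\ln\beta_2
+2\omega\,d\ln\rho(\tfrac12).
\]
By \eqref{3.1} and $V_{11}=e^{\pi i\theta_*+2\pi i\nu}$ this equals
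\begin{equation}\label{4.6}
-2\pi i\,\omega\,d\nu
+d\ln\bigl((2\pi)^{\omega/2}e^{\pi i\omega^2/4}(2t)^{-\omega^2/2}G(1-\omega)\bigr).
\end{equation}
The sum of \eqref{4.1}, \eqref{4.3}, \eqref{4.4}, \eqref{4.6} and
$\ln t\,d\delta$ is $dE_++\Omega_+$.
\end{proof}

\section{Proofs of Theorems \ref{thm2.1} and \ref{thm2.2}}\label{sc5}
\subsection{Existence of the constants}
The complements of $\U_0,\U_i,\U_+$ contain real hypersurfaces, so the following
fact needs a proof.

\begin{lem}\label{lem5.1}
The sets $\U=\U_0\cap\U_i\cap\U_+$, $\U_0\cap\U_i$ and $\U_0\cap\U_+$ are
connected.
\end{lem}
\begin{proof}
The first set is dense in the other two, so it is enough to consider $\U$. On
$\U_i\cap\U_+$ we have $m^0_{21}m^1_{12}\ne0$. Hence the numbers
$(\theta_0;\theta_1,\theta_*,\nu,\omega)$ determine $m$ up to the connected gauge
group. Apart from proper analytic subsets, they range over
$\mathbb C\times\mathcal C$, where $\mathcal C$ is the convex set
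$|\re\nu|,|\re\omega|<\frac12$. Removing such subsets does not affect
connectedness. It remains to show that
\[
\mathcal O=\{\tr M\notin(-\infty,-2]\}\subset\mathbb C\times\mathcal C
\]
is connected.

Put $x_j=m^j_{11}$ and $n_j=2\cos2\pi\theta_j-x_j$. Then
\[
\tr M=e^{2\pi i\theta_*}+n_0n_1
+\frac{(x_0n_0-1)(x_1n_1-1)}{e^{2\pi i\theta_*}-x_0x_1}
=\gamma_0+\gamma_1\cos2\pi\theta_0,
\]
with $\gamma_0,\gamma_1$ holomorphic on $\mathcal C$. The functions $\gamma_1$ and
$\gamma_0\pm\gamma_1$ are non-constant, since each depends on $\theta_1$. Over the
connected set $\{\gamma_1\ne0\}$ every fibre of $\mathcal O$ is non-empty.

Over a dense subset of it we also have $\gamma_0\pm\gamma_1\notin(-\infty,-2]$.
The fibre is then the preimage, under the cosine, of the complement of a closed
half line that misses $\pm1$. The cosine is a connected covering over
$\mathbb C\setminus\{\pm1\}$, and every loop in that set can be moved off the half
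line. So these fibres are connected.

If $\mathcal O$ were a disjoint union of two non-empty open sets, their
projections would overlap in an open set. This would disconnect one of the fibres
just described.
\end{proof}

Fix $m\in\U_0$ and integrate Lemma \ref{lem3.1} from $0$ to $t$ along a path on
which $\Phi$ exists. The same path serves for nearby $m$. By Proposition
\ref{prop4.1}, the normalisation \eqref{2.2} is possible and holomorphic in $m$,
and
\[
d\ln\tau(t,m)=\Omega(t)-\Omega_0 .
\]
Propositions \ref{prop4.2} and \ref{prop4.3} now give, locally uniformly,
\begin{equation}\label{5.1}
d\ln(\tau e^{-E_i})\to\Omega_i-\Omega_0,\qquad
d\ln(\tau e^{-E_+})\to\Omega_+-\Omega_0 .
\end{equation}

We use two elementary solutions. Let $m_i$ be a point with $B_0=B_1=I$, small
$\theta_0,\theta_1>0$ and $\theta_*=\theta_0+\theta_1$. Then
\[
\Phi=z^{\theta_0\sigma_3}(z-1)^{\theta_1\sigma_3}e^{tz\sigma_3/2},\qquad
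\tau=t^{2\theta_0\theta_1}e^{\theta_1t}=e^{E_i}.
\]
Here $m_i\in\U_0\cap\U_i$, with $a_j=\theta_j$ and $\sigma=\lambda=\theta_*$.

Let $m_+$ be a point with $\theta_0=\theta_1=\frac14$, small $\theta_*>0$,
$M^1=i\sigma_2$ and $M=e^{2\pi i\theta_*\sigma_3}$. Then $m^0_{11}=m^1_{11}=0$,
and all the unipotent factors in the proof of Proposition \ref{prop4.3} are
trivial. The function $c^{-\sigma_3}P$ of that proof solves the inverse problem
exactly. Indeed, $PB_j(z-j)^{-\sigma_3/4}$ is single-valued and
$O(|z-j|^{-1/2})$, hence holomorphic at $j$. By \eqref{3.6},
\[
\tau=t^{\theta_*^2-1/8}e^{t^2/32+\theta_*t/2}=e^{E_+}.
\]
Here $m_+\in\U_0\cap\U_+$, with $\omega=0$ and $\sigma=\lambda=\theta_*$.

By Lemma \ref{lem5.1} we may integrate \eqref{5.1} along paths from $m_i$ and
$m_+$, respectively. Thus $\tau e^{-E_i}$ and $\tau e^{-E_+}$ converge locally
uniformly to holomorphic functions $\Upsilon_i$ and $\Upsilon_+$ without zeros,
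and
\begin{equation}\label{5.2}
d\ln\Upsilon_i=\Omega_i-\Omega_0,\quad d\ln\Upsilon_+=\Omega_+-\Omega_0,\quad
\Upsilon_i(m_i)=\Upsilon_+(m_+)=1 .
\end{equation}
Both functions are gauge invariant, so we may compute them in any gauge.

\subsection{Derivation of \eqref{2.4}}
Near a generic point choose $b^0=(1,1)^T$, $b^1=(u_1,1)^T$ and $b=(u,1)^T$. Put
\[
v=(\kappa,\tilde\kappa)^T=Mb^0=e^{2\pi i\theta_0}M^1b^0 .
\]
The vector $b^0$ is proportional to $(m^0_{11}-e^{-2\pi i\theta_0},m^0_{21})^T$.
Comparison with \eqref{2.3} gives $\kappa=e^{2\pi i\lambda}$. Hence
\[
Tb^0=(e^{2\pi i(\lambda-\theta_0)},\,e^{-2\pi ia_1})^T .
\]

Suppose that a matrix $C$ satisfies $Cb^0=v$ and has an eigenvector $(x,1)^T$ with
eigenvalue $s$. Then
\[
x=\frac{\kappa-C_{11}}{s-C_{11}},\qquad
\det(\kappa I-C)=(\kappa-C_{11})(\kappa-\tilde\kappa).
\]
Apply this to $C=M$ and to $C=e^{2\pi i\theta_0}M^1$. Write $[x]=\sin\pi x$. The
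two expressions for $\kappa-\tilde\kappa$ give
\begin{equation}\label{5.3}
\frac{[\lambda-\sigma][\lambda+\sigma][\lambda-\theta_0-a_1]}
{[\lambda-\theta_0-\theta_1][\lambda-\theta_0+\theta_1][\lambda-\theta_*]}\,
e^{-\pi i(\theta_0+a_0)}=1 .
\end{equation}
Since $\hG(x+1)=-\pi\hG(x)/[x]$, this relation shows that the right side of
\eqref{2.4} is invariant under $\lambda\mapsto\lambda+1$. That side is also even
in $\sigma$, so it is single-valued.

Let $\doteq$ denote equality up to a constant factor. The formula for $x$ gives
\begin{align*}
u&\doteq e^{\pi i(\lambda-\sigma)}\frac{[\lambda-\theta_*]}{[\sigma-\theta_*]},&
u_1&\doteq e^{\pi i(\lambda-\theta_0-\theta_1)}
\frac{[\lambda-\theta_0-a_1]}{[\theta_1-a_1]},\\
\langle b,b^0\rangle&\doteq e^{\pi i(\lambda-\theta_*)}
\frac{[\lambda-\sigma]}{[\sigma-\theta_*]},&
\langle b^0,b^1\rangle&\doteq e^{\pi i(\lambda-\theta_0-a_1)}
\frac{[\lambda-\theta_0-\theta_1]}{[\theta_1-a_1]} .
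\end{align*}
We also have $\langle v,b\rangle=e^{-2\pi i\sigma}\langle b^0,b\rangle$ and
$\langle v,b^1\rangle=e^{2\pi i(\theta_0-\theta_1)}\langle b^0,b^1\rangle$. The
Pl\"ucker relation for $b^0,v,b^1,b$ therefore reads
\[
(\tilde\kappa-\kappa)\langle b,b^1\rangle
=(e^{-2\pi i\sigma}-e^{2\pi i(\theta_0-\theta_1)})
\langle b^0,b^1\rangle\langle b,b^0\rangle ,
\]
whence
\[
\langle b,b^1\rangle\doteq e^{\pi i(\lambda-\theta_1-\sigma-a_1)}
\frac{[y_3][\lambda-\theta_0-\theta_1][\lambda-\theta_*]}
{[\theta_1-a_1][\sigma-\theta_*][\lambda+\sigma]} .
\]

Substitution into Propositions \ref{prop4.1} and \ref{prop4.2} yields
\[
\Omega_i-\Omega_0=d\ln\mathcal G+\mathcal S+\pi i\,\mathcal Q,
\]
where
\begin{align*}
\mathcal G={}&\frac{G(1+\theta_1\pm a_1)\,G(1+\theta_0\pm a_0)\,G(1\pm2\sigma)}
{G(1+\sigma\pm\theta_*)\prod_{k=1}^4G(1+y_k)},\\
\mathcal S={}&(\theta_1+a_1)\ell(\lambda-\theta_0-a_1)-y_2\ell(\lambda-\sigma)
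+y_3\ell(\lambda+\sigma)\\
&-2\theta_1\ell(\lambda-\theta_0-\theta_1)
+(\theta_0-\theta_1-\theta_*)\ell(\lambda-\theta_*)\\
&+(\theta_1-a_1)\ell(\theta_1-a_1)-(\sigma-\theta_*)\ell(\sigma-\theta_*)
-y_3\ell(y_3),\\
\mathcal Q={}&(\theta_1+a_1)\,d(\lambda-\theta_0-\theta_1)
-(\theta_1-a_1)\,d(\theta_1+a_1)\\
&+2(\theta_0+a_0)\,d(\lambda-\theta_0)-(\theta_0-a_0)\,d(\theta_0+a_0)
-2\theta_0\,da_1\\
&-(\sigma+\theta_*)\,d(\lambda-\sigma)+(\sigma-\theta_*)\,d(\sigma+\theta_*)
-y_1\,d(\lambda-\theta_0-\theta_1-a_1)\\
&-y_2\,d(\lambda-\theta_0-\theta_*-\sigma)-y_3\,d(\lambda-\theta_1-\sigma-a_1).
\end{align*}
Subtract $\lambda-\theta_0+\theta_1$ times the logarithmic differential of the
left side of \eqref{5.3}, which is zero. Every $\ell(x)$ then has the coefficient
$x$ or $-x$. By \eqref{3.2} these terms add up to
\begin{equation}\label{5.4}
d\ln\frac{\hG(\lambda\pm\sigma)\,\hG(\lambda-\theta_0-a_1)\,
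\hG(\sigma-\theta_*)\,\hG(y_3)}
{\hG(\lambda-\theta_0\pm\theta_1)\,\hG(\lambda-\theta_*)\,\hG(\theta_1-a_1)} .
\end{equation}
No multiple of $\ln2\pi$ remains, since the arguments in the numerator and in the
denominator have the same sum.

The subtraction replaces $\mathcal Q$ by
$\mathcal Q+(\lambda-\theta_0+\theta_1)\,d(\theta_0+a_0)$. Using
$\theta_*=a_0+a_1$ and collecting terms, we find that this form is
\[
(\theta_0+a_0)\,d(\lambda-a_1)+(\lambda-2\theta_0-\theta_*)\,d\theta_0
+(\lambda-\theta_0-a_1)\,da_0,
\]
which is the differential of $(\theta_0+a_0)(\lambda-\theta_0-a_1)$.

Combining this with \eqref{5.4} and $\mathcal G$, we see that $\Omega_i-\Omega_0$
is the logarithmic differential of the right side of \eqref{2.4}. By \eqref{5.2}
and Lemma \ref{lem5.1}, the two sides of \eqref{2.4} have a constant quotient. At
$m_i$ the right side is continuous and equals
\[
\frac{\hG(2\sigma)}{\hG(2\theta_1)}\cdot
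\frac{G(1+2\theta_1)\,G(1+2\theta_0)\,G(1\pm2\sigma)}
{G(1+2\sigma)^2\,G(1+2\theta_0)\,G(1-2\theta_1)}=1 .
\]
This proves Theorem \ref{thm2.1}.\qed

\subsection{Derivation of \eqref{2.5} and Corollary \ref{cor2.3}}
On $\U$ choose the gauge $m^1_{12}=b^1_1=b^0_2=1$. Then
\[
m^0_{21}=e^{2\pi i(\theta_*+\omega)},\qquad
b^1_2=e^{2\pi i\theta_1}-e^{2\pi ia_1}\doteq
e^{\pi i(\theta_1+a_1)}[\theta_1-a_1].
\]
The vector $Tb^0$ is proportional to the first column of
$TM^0T^{-1}-e^{-2\pi i\theta_0}I$, which is
$(e^{2\pi ia_0}-e^{-2\pi i\theta_0},\,e^{-4\pi ia_1}m^0_{21})^T$. Hence
\[
(Tb^0)_1\doteq e^{-\pi i(\theta_0+a_0+2\omega)}[\theta_0+a_0],\qquad
(Tb^0)_2=e^{-2\pi ia_1}.
\]
By Proposition \ref{prop4.2} and \eqref{3.2},
\begin{align*}
\Omega_i={}&d\ln\frac{(2\pi)^{\theta_0+\theta_1-2\nu}\,G(1+a_1\pm\theta_1)\,
G(1-a_0\pm\theta_0)}{G(1+2\theta_0)\,G(1+2\theta_1)}\\
&-2\pi i\bigl(\theta_0\,d(\theta_0+\theta_*+\omega)+a_0\,d\omega\bigr).
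\end{align*}
In the same gauge the first two lines of $\Omega_+$ add up to
\[
-2\pi i\bigl(\theta_0\,d(\theta_0+\theta_*+\omega)+\tfrac12\theta_*\,d\omega
+\omega\,d\nu\bigr).
\]
This exceeds the last line of $\Omega_i$ by $-2\pi i\,d(\nu\omega)$. By
\eqref{5.2} and Lemma \ref{lem5.1}, formula \eqref{2.5} therefore holds on $\U$
after its right side is multiplied by some absolute constant $\varkappa$.

Now let $m\in\U$ tend to a point of $\U_0$ at which $m^1_{11}=0$, $\lambda$ is
finite, and the factors of $\Lambda$ are finite and non-zero. Then
$\im\nu\to+\infty$ and $\omega=O(m^1_{11})$, so $\nu\omega\to0$. The factors of
$\Upsilon_+$ without a limit of their own combine to
\[
(2\pi)^{2\nu}e^{\pi ixy}\hG(x)\hG(y),\qquad x=\theta_0+a_0,\quad
y=\lambda-\theta_0-a_1 .
\]
Here $x+y=\lambda-2\nu$ and $x-y=2\theta_0+\theta_*-\lambda$. By \eqref{3.3} the
product tends to
\[
(2\pi)^\lambda e^{\pi i/6-\pi i(2\theta_0+\theta_*-\lambda)^2/2}.
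\]
Since $\Upsilon_+$ is continuous, we obtain Corollary \ref{cor2.3} with the extra
factor $\varkappa$.

Apply it at $m_+$. There $\Upsilon_+=1$, and so
\[
1=\varkappa\,
\frac{\sqrt\pi\,G(\frac12)^2\,(2\pi)^{\theta_*}\,2^{-2\theta_*^2}\,G(1+2\theta_*)}
{G(\frac12+\theta_*)\,G(1+\theta_*)^2\,G(\frac32+\theta_*)} .
\]
Letting $\theta_*\to0$ and using $G(\frac32)=\sqrt\pi\,G(\frac12)$, we get
$\varkappa=1$. This proves Theorem \ref{thm2.2} and Corollary \ref{cor2.3}.\qed

\begin{rem}
For $\theta_*\ne0$ the last identity is the duplication formula for the Barnes
function. This is a further check of \eqref{2.4} and \eqref{2.5}.
\end{rem}

\subsection{Proof of Corollary \ref{cor2.4}}
By (ii) and the factorisation of $M$, the function $\Phi S_+^{-1}$ has the
expansion in (ii) for $\pi\le\arg tz\le2\pi$. Hence
$\sigma_1\Phi(z,e^{\pi i}t)S_+^{-1}\sigma_1$ solves the inverse problem for
$(t,\mathfrak sm)$. Conjugation by $\sigma_1$ changes the sign of $(A_1)_{11}$ and
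preserves $\tr A_0A_1$. So \eqref{1.3} gives
$H(t,\mathfrak sm)=-H(e^{\pi i}t,m)$. The functions $\tau(t,\mathfrak sm)$ and
$\tau(e^{\pi i}t,m)$ are therefore proportional, and \eqref{2.2} determines the
factor. Iteration gives every $k\in\mathbb Z$.\qed

\begin{thebibliography}{99}
\bibitem{AK1} F.~V.~Andreev and A.~V.~Kitaev, Connection formulae for asymptotics
of the fifth Painlev\'e transcendent on the real axis, Nonlinearity 13 (2000),
1801--1840.
\bibitem{AK2} F.~V.~Andreev and A.~V.~Kitaev, Connection formulae for asymptotics
of the fifth Painlev\'e transcendent on the imaginary axis: I, Stud. Appl. Math.
145 (2020), 397--482.
\bibitem{BW} E.~Basor and H.~Widom, Toeplitz and Wiener--Hopf determinants with
piecewise continuous symbols, J. Funct. Anal. 50 (1983), 387--413.
\bibitem{B} M.~Bertola, The dependence on the monodromy data of the isomonodromic
tau function, Comm. Math. Phys. 294 (2010), 539--579.
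\bibitem{CK} T.~Claeys and I.~Krasovsky, Toeplitz determinants with merging
singularities, Duke Math. J. 164 (2015), 2897--2987.
\bibitem{DZ} P.~Deift and X.~Zhou, A steepest descent method for oscillatory
Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137
(1993), 295--368.
\bibitem{E} T.~Ehrhardt, Dyson's constant in the asymptotics of the Fredholm
determinant of the sine kernel, Comm. Math. Phys. 262 (2006), 317--341.
\bibitem{FIKN} A.~S.~Fokas, A.~R.~Its, A.~A.~Kapaev and V.~Yu.~Novokshenov,
Painlev\'e Transcendents: The Riemann--Hilbert Approach, Amer. Math. Soc., 2006.
\bibitem{ILTZ} N.~Iorgov, O.~Lisovyy, N.~Tamarin and Yu.~Zhuravlov, Painlev\'e II
connection problem revisited, arXiv:2610.28227.
\bibitem{ILP} A.~R.~Its, O.~Lisovyy and A.~Prokhorov, Monodromy dependence and
connection formulae for isomonodromic tau functions, Duke Math. J. 167 (2018),
1347--1432.
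\bibitem{IP1} A.~R.~Its and A.~Prokhorov, Connection problem for the tau-function
of the sine-Gordon reduction of Painlev\'e-III equation via the Riemann--Hilbert
approach, Int. Math. Res. Not. (2016), 6856--6883.
\bibitem{IP2} A.~R.~Its and A.~Prokhorov, On some Hamiltonian properties of the
isomonodromic tau functions, Rev. Math. Phys. 30 (2018), 1840008.
\bibitem{J} M.~Jimbo, Monodromy problem and the boundary condition for some
Painlev\'e equations, Publ. RIMS 18 (1982), 1137--1161.
\bibitem{JM} M.~Jimbo and T.~Miwa, Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients. II, Physica D 2
(1981), 407--448.
\bibitem{K} I.~Krasovsky, Gap probability in the spectrum of random matrices and
asymptotics of polynomials orthogonal on an arc of the unit circle, Int. Math.
Res. Not. (2004), 1249--1272.
\bibitem{KMVV} A.~B.~J.~Kuijlaars, K.~T.-R.~McLaughlin, W.~Van Assche and
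M.~Vanlessen, The Riemann--Hilbert approach to strong asymptotics for orthogonal
polynomials on $[-1,1]$, Adv. Math. 188 (2004), 337--398.
\bibitem{LNR} O.~Lisovyy, H.~Nagoya and J.~Roussillon, Irregular conformal blocks
and connection formulae for Painlev\'e V functions, J. Math. Phys. 59 (2018),
091409.
\bibitem{LR} O.~Lisovyy and J.~Roussillon, On the connection problem for
Painlev\'e I, J. Phys. A 50 (2017), 255202.
\bibitem{Mi} T.~Miwa, Painlev\'e property of monodromy preserving deformation
equations and the analyticity of $\tau$ functions, Publ. RIMS 17 (1981), 703--721.
\bibitem{NN} H.~Nagoya and H.~Nakagawa, Degeneration limits of Virasoro vertex
operators and Painlev\'e tau functions, arXiv:2601.11111.
\bibitem{DLMF} F.~W.~J.~Olver et al.\ (eds.), NIST Handbook of Mathematical
Functions, Cambridge Univ. Press, 2010, Chapters 5, 10, 12, 13 and 15.
\bibitem{P} J.~Palmer, Zeros of the Jimbo, Miwa, Ueno tau function, J. Math. Phys.
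40 (1999), 6638--6681.
\bibitem{S1} S.~Shimomura, Three-parameter solutions of the PV Schlesinger-type
equation near the point at infinity and the monodromy data, SIGMA 14 (2018), 113.
\bibitem{S2} S.~Shimomura, Full characterisation of Painlev\'e V asymptotics and
nonlinear monodromy-Stokes structure, arXiv preprint, September 2025.
\end{thebibliography}
\end{document}
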